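# Information Bottleneck and Capacity Region of Large Fading MIMO Uplinks with Oblivious Relays and Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the fading multiple-input multiple-output (MIMO) uplink in which oblivious relays know their own channels, the central processor knows none of them, and the fronthaul links have finite capacity. With Gaussian codebooks, only bounds have been known, even for one relay. We solve the problem for large arrays. For $M$ transmit antennas, correlated Rician fading and fronthaul capacities $o(M^2)$, the capacity region is within $o(M)$ of that of a network without fading, whose Gram matrices are given by a free deterministic equivalent. Compressing the local minimum mean square error (MMSE) estimates is thus first-order optimal among all oblivious strategies. For one relay, independent Rayleigh fading and link capacity $C$, the information bottleneck function is obtained in closed form up to $O(1+C/M)$ nats. When $C=O(M)$, this gap does not grow with the number of antennas. When $C$ is of order $M^2$, the limiting rate per antenna is expressed through spherical integrals.

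## I. Introduction

Cloud radio access and cell-free networks move decoding from the antenna sites to a central processor (CP). The sites act as oblivious relays: they do not know the codebooks, and they forward compressed observations over links of finite capacity. Each relay can measure its own channel matrix. In a large array, however, this matrix has order $M^2$ entries, whereas the signal has order $M$. It is therefore important to know how a relay should divide its link between the signal and the channel state information (CSI).

Oblivious relaying was formalized by Sanderovich *et al.* [1]. In [2], Estella Aguerri *et al.* characterized the capacity region through auxiliary random variables, and evaluated it for Gaussian channels without fading; see also [3]. For one relay, the problem is an information bottleneck [4].

The fading problem with CSI only at the relay was posed by Caire *et al.* [5] for scalar channels and by Xu *et al.* [6] for MIMO channels. In [6], four achievable schemes were analyzed, one of which compresses the MMSE estimate. The converse there is the informed receiver bound, which gives the CSI to the CP for free. The two-relay problem was studied in [7], [8], where the converse also lets the relays cooperate. These bounds meet in some limits, such as many relay antennas with a fixed number of inputs. As far as we know, no converse for large arrays accounts for the cost of describing the channel. In the cell-free literature, local MMSE combining is standard [9], and its optimality has been studied within classes of linear receivers [10], [11].

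In this paper, we prove converses that hold for all oblivious relay mappings. The main observation is that $o(M^2)$ nats about a channel matrix hardly change the conditional mean of its resolvent. The posterior covariance at a relay can therefore be replaced by its deterministic equivalent, even after conditioning on everything that the relay sends. This gives the capacity region to first order (Theorems 1 and 2), the bottleneck function within a constant (Theorem 3), and its limit for quadratic link capacity (Theorem 4).

Three groups of known tools are used. The network converse follows the Fisher information method of [12], [3], [2]. The control of side information uses the change-of-measure argument of [13], and our entropy inequality combines Stein kernels [14] with the transport method of [15]; related bounds for conditionally Gaussian vectors appear in [16]. The resolvent is computed by free deterministic equivalents [17], [18], with the error estimate of [19].

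The results concern Gaussian codebooks with fixed covariances, as in [5]–[8]. The constants depend on the signal-to-noise ratio (SNR).

Section II formulates the problem, and Section III states the main results. Section IV gives a numerical example, and Section V concludes. Appendix A collects the prerequisites, and Appendices B to F contain the proofs.

*Notations:* Logarithms are natural. The identity matrix is $\mathbf I$, and $A^*$ is the conjugate transpose. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. For $0\preceq B\prec\mathbf I$, we write $\phi(B)=-\log\det(\mathbf I-B)$. Distances between rate tuples are $\ell_1$ distances. The letter $c$ denotes positive constants that may change from line to line.

## II. Preliminaries and Problem Formulation

### A. Channel Model

There are $K$ users with $M$ antennas in total, and $L$ relays. The precoders are absorbed into the channel, so the stacked input is $x\sim\mathcal{CN}(0,\mathbf I_M)$. Relay $l$ has $N_l$ antennas and receives

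$$y_l=H_lx+w_l,\qquad w_l\sim\mathcal{CN}(0,\mathbf I). \tag{1}$$

The channels and noises are independent of each other and of the input, across relays, and over time. Relay $l$ observes $O_l=(H_l,y_l)$. Write $\bar H_l=\mathbb EH_l$ and $\tilde H_l=H_l-\bar H_l$.

**Assumption 1.** The entries of $\tilde H_l$ are jointly circularly symmetric Gaussian. For some $b\ge1$ and $0<v\le1$, all $l$ and all matrices $A$,

$$\mathbb E\|H_l\|\le b,\qquad \mathbb E|\operatorname{tr}(A^*\tilde H_l)|^2\le v^2\|A\|_F^2. \tag{2}$$

Unless stated otherwise, $c$ depends only on $b$. The usual large-system regime has $b=O(1)$ and $v^2=O(1/M)$. It includes jointly correlated Rician channels with $N_l=O(M)$, coupling coefficients $O(1/M)$ and bounded $\|\bar H_l\|$.

### B. Effective Gram Matrix

We drop the index $l$ when discussing one relay. Given $O$, the input is $\mathcal{CN}(m,\Sigma)$, where $m$ is the MMSE estimate. We define

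$$\Sigma=(\mathbf I+H^*H)^{-1},\quad m=\Sigma H^*y,\quad G=\mathbb E\Sigma,\quad J=G^{-1}-\mathbf I, \tag{3}$$

and call $J$ the effective Gram matrix.

### C. Problem Formulation

We use the operational definition of [1], [2]. Over $n$ channel uses, each user draws a codebook with independent standard complex Gaussian entries. The CP knows the codebooks, and the relays do not. Relay $l$ maps $O_l^n$ to an index $q_l$ with at most $e^{nC_l}$ values. The CP decodes from the indices and has no CSI. The capacity region $\mathcal C$ is the closure of the set of rate tuples achievable with vanishing average error probability.

For one relay, the information bottleneck function of [6] is

$$\mathrm{IB}(C)=\sup\{I(x;U):\ x\to O\to U,\ I(O;U)\le C\}. \tag{4}$$

Our goal is to determine $\mathcal C$ and $\mathrm{IB}(C)$ for large $M$.

## III. Main Results

### A. Capacity Region

For a set $\mathcal T$ of users, let $[A]_{\mathcal T}$ be the principal submatrix indexed by their antennas. Let $\mathcal R(J_1,\dots,J_L)$ be the set of nonnegative rate tuples for which there are matrices $0\preceq B_l\prec\mathbf I$ with $\phi(B_l)\le C_l$ and

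$$\sum_{k\in\mathcal T}R_k\le\sum_{l\in\mathcal S}\big(C_l-\phi(B_l)\big)+\log\det\Big(\mathbf I+\sum_{l\notin\mathcal S}[J_l^{1/2}B_lJ_l^{1/2}]_{\mathcal T}\Big) \tag{5}$$

for all nonempty user sets $\mathcal T$ and all relay sets $\mathcal S$. This is the region of a network with constant channel matrices $J_l^{1/2}$ [2], [3]. Put

$$\Delta(r)=v\sqrt{M(M+r)}+Mv^{2/3}\log^2(e/v). \tag{6}$$

The converse rests on the following bound for the Fisher information that a relay can convey.

**Lemma 1.** *Let $x\to O\to U$ be a Markov chain with $r=I(O;U|x)<\infty$, and let $F$ be the covariance matrix of $\mathbb E[H^*w\,|\,x,U]$. There are matrices $0\preceq B\prec\mathbf I$ and $\Xi\succeq0$ such that*

$$\phi(B)\le r,\qquad F\preceq J^{1/2}BJ^{1/2}+\Xi,\qquad\operatorname{tr}\Xi\le c\,\Delta(r). \tag{7}$$

*If $J\succeq\lambda\mathbf I$ with $\lambda>0$, the second term of (6) can be omitted, with $c$ depending also on $\lambda$.*

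*Proof:* See Appendix B.

**Theorem 1.** *Under Assumption 1, $\mathcal R(J_1,\dots,J_L)\subseteq\mathcal C$, and this region is achieved by Gaussian compression of the local MMSE estimates. Every point of $\mathcal C$ is within distance $c\sum_l\Delta(C_l)$ of $\mathcal R(J_1,\dots,J_L)$. If every $J_l\succeq\lambda\mathbf I$ with $\lambda>0$, the second term of (6) can be omitted as in Lemma 1.*

*Proof:* See Appendix C.

**Remark 1.** Let $L$ be fixed and $v^2=O(1/M)$. The gap, summed over all users, is $o(M)$ whenever every $C_l=o(M^2)$. If the $J_l$ are bounded below, it is $O(\sum_l\sqrt{M+C_l})$. The number of users is unrestricted.

### B. Free Deterministic Equivalent of the Region

Let $\eta(A)=\mathbb E[\tilde H^*A\tilde H]$ and $\tilde\eta(A)=\mathbb E[\tilde HA\tilde H^*]$. Consider

$$G^\circ=\big(\mathbf I+\eta(\tilde G^\circ)+\bar H^*(\mathbf I+\tilde\eta(G^\circ))^{-1}\bar H\big)^{-1}, \tag{8}$$

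$$\tilde G^\circ=\big(\mathbf I+\tilde\eta(G^\circ)+\bar H(\mathbf I+\eta(\tilde G^\circ))^{-1}\bar H^*\big)^{-1}. \tag{9}$$

For jointly correlated Rician fading, these are the fixed-point equations of [18] at $z=-1$, up to sign.

**Theorem 2.** *Equations (8)–(9) have a unique positive definite solution, and $J^\circ=(G^\circ)^{-1}-\mathbf I$ satisfies $\|J-J^\circ\|\le cv^2$. The Hausdorff distance between $\mathcal C$ and $\mathcal R(J_1^\circ,\dots,J_L^\circ)$ obeys the bound of Theorem 1.*

**Corollary 1.** *If the channels are constant over blocks of $T$ uses and $Tv^2\le1$, the distance bounds of Theorems 1 and 2 hold with $v$ replaced by $v\sqrt T$.*

*Proof:* Both statements are proved in Appendix D.

In the regime of Remark 1, the same first-order region is thus obtained whenever $T(M+C_l)=o(M^2)$ for all $l$.

### C. Information Bottleneck Within a Constant Gap

Now let $H$ be $N\times M$ with independent $\mathcal{CN}(0,\rho/M)$ entries, and put $\beta=N/M$. Then $G^\circ=g^\circ\mathbf I$, where $g^\circ\in(0,1)$ solves the Tse–Hanly equation [20]

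$$\frac1{g^\circ}=1+\frac{\rho\beta}{1+\rho g^\circ}. \tag{10}$$

Define $R^\circ(C)=-M\log\big(g^\circ+(1-g^\circ)e^{-C/M}\big)$.

**Theorem 3.** *Let $1/\beta_0\le\beta\le\beta_0$. For all $M$ and all $C\ge0$,*

$$R^\circ(C)-c\le\mathrm{IB}(C)\le R^\circ(C)+c\,(1+C/M), \tag{11}$$

*where $c$ depends only on $\rho$ and $\beta_0$.*

*Proof:* See Appendix E.

### D. Information Bottleneck at Quadratic Link Capacity

Let $\rho$ be fixed and $N/M\to\beta\in(0,\infty)$. Fix $b$ satisfying (2) for all $M$, and put $\kappa=1/(1+4b^2)$. Let $\mu$ be the limiting spectral distribution of $\Sigma$, which is the image of the Marchenko–Pastur law under $t\mapsto1/(1+t)$.

Guionnet and Zeitouni [21] proved the following. If $A_M$ and $P_M$ are uniformly bounded Hermitian matrices whose spectral distributions converge to $\mu$ and $\nu$, then

$$\mathcal I_s(\mu,\nu)=\lim_{M\to\infty}\frac1{M^2}\log\int e^{-sM\operatorname{tr}(A_MWP_MW^*)}\,dW \tag{12}$$

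exists and depends only on $s,\mu,\nu$. Here $dW$ is Haar measure on the unitary group.

**Theorem 4.** *If $C/M^2\to a\in(0,\infty)$, then $\mathrm{IB}(C)/M$ converges to*

$$\Psi(a)=\inf_{s>0}\ \sup_\nu\Big\{1+\int\log p\,d\nu(p)+\frac{a+\mathcal I_s(\mu,\nu)}s\Big\}, \tag{13}$$

*where $\nu$ ranges over the probability measures on $[1,1/\kappa]$. The function $\Psi$ is concave and nondecreasing, and*

$$\Psi(0+)=-\log g^\circ<-\int\log\sigma\,d\mu(\sigma)=\Psi(\infty).$$

*The last value is the ergodic capacity per transmit antenna.*

*Proof:* See Appendix F.

**Remark 2.** Theorems 3 and 4 give the first-order behavior of $\mathrm{IB}(C)$ at every scale of $C$. A link of order $M^2$ is necessary and sufficient to exceed $-\log g^\circ$ nats per antenna by a constant. By concavity, $\Psi(a)-\Psi(0+)\ge a/c$ for $a\le1$. Hence the order of the term $C/M$ in (11) is optimal at this scale.

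**Remark 3.** The informed receiver bound is not tight to first order. If the CP knows $H$, then $y$ plus independent noise of variance $\delta$ needs rate at most $N\log(1+(1+\rho)/\delta)$. It comes within $M\log(1+\delta)$ of the ergodic capacity. That bound therefore exceeds $\mathrm{IB}(C)$ by order $M$ whenever $C/M$ is a sufficiently large constant.

## IV. Numerical Example

For $\beta=1$ and $\rho=10$, equation (10) gives $g^\circ=(\sqrt{41}-1)/20\approx0.270$. The closed-form limits, in nats per antenna, are as follows.

| Link capacity $C$ | $M/2$ | $M$ | $2M$ | $4M$ | $M\ll C\ll M^2$ | $C\gg M^2$ |
|---|---|---|---|---|---|---|
| $\lim\mathrm{IB}(C)/M$ | 0.339 | 0.619 | 0.997 | 1.260 | 1.309 | 1.888 |

For $\beta=1$ and large $\rho$, the plateau $-\log g^\circ$ grows as $\frac12\log\rho$, while the ergodic capacity per antenna grows as $\log\rho$.

## V. Conclusion

We determined, for large arrays, the capacity region of the fading uplink with Gaussian codebooks, oblivious relays and local CSI. Below quadratic fronthaul capacity, each relay is equivalent to a constant channel given by an operator-valued Cauchy transform. For one relay with independent Rayleigh fading, we obtained a constant gap at linear link capacity and the limit at quadratic capacity. The quadratic regime with several relays, and coherence times proportional to $M$, are not covered.

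## Appendix A: Prerequisites

By (2), $H$ is an affine image of a standard real Gaussian vector, with Lipschitz constant $v$ in Frobenius norm. Hence every real $1$-Lipschitz function $f(H)$ satisfies

$$\operatorname{Var}f\le v^2,\qquad\log\mathbb Ee^{t(f-\mathbb Ef)}\le t^2v^2/2.$$

In particular, $\mathbb E\|H\|^2\le2b^2$. Jensen's inequality gives $0\preceq J\preceq2b^2\mathbf I$ and $I(x;O)\le cM$.

Let $\kappa=1/(1+4b^2)$, and let $\chi$ be the indicator of $\{\|H\|\le2b\}$. When $\chi=1$, we have $\Sigma\succeq\kappa\mathbf I$. When $\chi=0$, we have $2<\|H\|\le2(\|H\|-\mathbb E\|H\|)$. Thus

$$\mathbb E[(1-\chi)\|H\|^2]\le4v^2,\qquad\mathbb P(\chi=0)\le v^2. \tag{14}$$

Put $\tilde x=x-m=\Sigma x-\Sigma H^*w$ and $\xi=x-G^{-1}\tilde x$. Direct computation gives

$$H^*w=x-\Sigma^{-1}\tilde x,\quad G^{-1}m=Jx+\xi,\quad\mathbb E[\xi|x]=0,\quad\mathbb E\xi\xi^*=J. \tag{15}$$

Let $\Sigma_\kappa$ be obtained from $\Sigma$ by raising the eigenvalues below $\kappa$ to $\kappa$.

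**Lemma 2.** *For any random variable $Z$ jointly distributed with $H$:*

*(a) $\mathbb E\|\mathbb E[\Sigma|Z]-G\|_F^2\le2v^2I(H;Z)$;*

*(b) $0\le\mathbb E\log\det\mathbb E[\Sigma_\kappa|Z]-\mathbb E\log\det\mathbb E[\Sigma|Z]\le cv^2M$;*

*(c) $\log\det G-\mathbb E\log\det\mathbb E[\Sigma|Z]\le cv^2(M+I(H;Z))$.*

*Proof:* For two channel matrices,

$$\Sigma-\Sigma'=\Sigma\big(H^*(H'-H)+(H'-H)^*H'\big)\Sigma'.$$

Since $\|\Sigma\|\le1$ and $\|H\Sigma\|\le1/2$, the map $H\mapsto\Sigma$ is $1$-Lipschitz in Frobenius norm. For Hermitian $A$, the Donsker–Varadhan inequality gives

$$\operatorname{tr}\big(A(\mathbb E[\Sigma|Z=z]-G)\big)\le D(P_{H|Z=z}\|P_H)+v^2\|A\|_F^2/2.$$

Optimizing over $A$ and averaging proves (a).

Let $p=\mathbb P(\chi=0|Z)$ and $\tau=\mathbb E[\Sigma|Z]$. Then $0\preceq\mathbb E[\Sigma_\kappa|Z]-\tau\preceq p\mathbf I$ and $\tau^{-1}\preceq\mathbb E[\Sigma^{-1}|Z]$. The difference of the log-determinants is therefore at most

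$$p\operatorname{tr}\tau^{-1}\le M\big((1+4b^2)p+\mathbb E[(1-\chi)\|H\|^2|Z]\big).$$

Now (14) gives (b).

A $1$-Lipschitz scalar function acts on Hermitian matrices as a $1$-Lipschitz map in Frobenius norm. Thus (a) also holds for $\Sigma_\kappa$ and its mean. On $\{A\succeq\kappa\mathbf I\}$, the Hessian of $\log\det A$ is bounded by $\kappa^{-2}$. Taylor's formula gives

$$\log\det\mathbb E\Sigma_\kappa-\mathbb E\log\det\mathbb E[\Sigma_\kappa|Z]\le cv^2I(H;Z).$$

Together with $G\preceq\mathbb E\Sigma_\kappa$ and (b), this proves (c). ∎

**Lemma 3.** *Let $V\in\mathbb C^d$ be conditionally $\mathcal{CN}(u,\Gamma)$ given $(u,\Gamma)$. Assume that $\Gamma\succ0$ is bounded, $\mathbb E\log\det\Gamma>-\infty$ and $\mathbb E|u|^2<\infty$. Put $a=\mathbb E[V-u|V]$. For every $P\succ0$,*

$$h(V)\ge d\log(\pi e)+2\,\mathbb E\log\det\mathbb E[\Gamma|V]+\log\det P+d-\mathbb Ea^*Pa. \tag{16}$$

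*Proof:* Identify $\mathbb C^d$ with $\mathbb R^{2d}$. Write $A_{\mathbb R}$ for the real form of a Hermitian matrix, so that $\det A_{\mathbb R}=(\det A)^2$. Put $\tau=\mathbb E[\Gamma|V]$.

The vector $V$ has a positive density and finite entropy. By Brenier's theorem, there is a convex $\Phi$ with $\nabla\Phi(V)\sim\mathcal{CN}(0,4P)$. McCann's almost-everywhere change of variables formula [22] gives

$$h(V)=\log\det(4\pi eP)-\mathbb E\log\det\nabla^2\Phi(V),$$

where $\nabla^2\Phi\succeq0$ is the Alexandrov Hessian. Applying $\log t\le t-1$ to the eigenvalues of $\frac12\tau_{\mathbb R}\nabla^2\Phi$ yields

$$\log\det\nabla^2\Phi\le\tfrac12\operatorname{tr}(\tau_{\mathbb R}\nabla^2\Phi)-2d-2\log\det\tau+2d\log2.$$

Given $(u,\Gamma)$, the real covariance of $V$ is $\frac12\Gamma_{\mathbb R}$. The singular part of the distributional Hessian of $\Phi$ is positive semidefinite. Gaussian integration by parts therefore gives

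$$\tfrac12\mathbb E\operatorname{tr}(\tau_{\mathbb R}\nabla^2\Phi)=\tfrac12\mathbb E\operatorname{tr}(\Gamma_{\mathbb R}\nabla^2\Phi)\le\mathbb E\langle V-u,\nabla\Phi\rangle=\mathbb E\langle a,\nabla\Phi\rangle.$$

The last term is at most $\mathbb Ea^*Pa+\frac14\mathbb E(\nabla\Phi)^*P^{-1}\nabla\Phi=\mathbb Ea^*Pa+d$. Combining these relations proves (16). ∎

**Lemma 4.** *Let $J,J'\succeq0$ and $J'\preceq J+\delta\mathbf I$, with $\delta>0$. For each $0\preceq B'\prec\mathbf I$ there is $0\preceq B\prec\mathbf I$ with*

$$\phi(B)\le\phi(B'),\qquad J'^{1/2}B'J'^{1/2}\preceq J^{1/2}BJ^{1/2}+\delta\mathbf I.$$

*Proof:* Put $\hat J=J+\delta\mathbf I$ and $\hat B=\hat J^{-1/2}J'^{1/2}B'J'^{1/2}\hat J^{-1/2}$. Since $\hat J^{-1/2}J'^{1/2}$ is a contraction, $\hat B\prec\mathbf I$ and $\phi(\hat B)\le\phi(B')$. Define

$$\Lambda=\hat J^{-1/2}\big((\mathbf I-\hat B)^{-1}-\mathbf I\big)\hat J^{-1/2},\qquad B=\mathbf I-(\mathbf I+J^{1/2}\Lambda J^{1/2})^{-1}.$$

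Then $\phi(B)=\log\det(\mathbf I+\Lambda^{1/2}J\Lambda^{1/2})\le\phi(\hat B)$. Also

$$J^{1/2}(\mathbf I-B)J^{1/2}\preceq(\hat J^{-1}+\Lambda)^{-1}=\hat J-J'^{1/2}B'J'^{1/2}.$$

Indeed, the left side equals $(J^{-1}+\Lambda)^{-1}$ for invertible $J$, and the general case follows by continuity. Rearranging proves the claim. ∎

**Lemma 5.** *Let $\phi(B_l)\le C_l$ and $\Xi_l\succeq0$. Suppose that nonnegative rates satisfy (5) with $J_l^{1/2}B_lJ_l^{1/2}+\Xi_l$ in place of $J_l^{1/2}B_lJ_l^{1/2}$. Then they are within distance $\sum_l\operatorname{tr}\Xi_l$ of $\mathcal R(J_1,\dots,J_L)$.*

*Proof:* Put $\delta_k=\sum_l\operatorname{tr}[\Xi_l]_{\{k\}}$. Adding the $\Xi_l$ increases the right side of (5) by at most $\sum_{k\in\mathcal T}\delta_k$. That right side is nonnegative and nondecreasing in $\mathcal T$. Hence the rates $(R_k-\delta_k)^+$ satisfy (5). ∎

## Appendix B: Proof of Lemma 1

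Let $F'\preceq J$ be the covariance of $\mathbb E[\xi|x,U]$. We compare $F$ with $F'$, and then bound $F'$ in terms of the rate.

*Step 1: Replacing the resolvent by its mean.* Put $\zeta=\xi-H^*w=(\Sigma^{-1}-G^{-1})\tilde x$. We claim that

$$\mathbb E\big|\mathbb E[\zeta|x,U]\big|^2\le cv^2(M+r). \tag{17}$$

Generate $(O,U)$ first. With independent standard Gaussian vectors $n_0,n_1$, realize the input as

$$x_0=m+(\Sigma-\kappa\chi\mathbf I)^{1/2}n_0,\qquad x=x_0+\sqrt\kappa\,\chi n_1.$$

This gives the correct joint law. Put $A=\mathbf I-G^{-1}\Sigma$ and $Z=(x_0,U,\chi)$.

When $\chi=1$, Gaussian regression gives $\mathbb E[n_1|O,U,x]=\sqrt\kappa\,\Sigma^{-1}\tilde x$. Since $\zeta=A\Sigma^{-1}\tilde x$,

$$\sqrt\kappa\,\mathbb E[\chi\zeta|x,U]=\mathbb E[\chi An_1|x,U]=\mathbb E\big[\chi\,\mathbb E[A|Z]\,n_1\,\big|\,x,U\big].$$

The second equality holds because $n_1$ is independent of $(H,Z)$, and $(x,U)$ is a function of $(Z,n_1)$. By Lemma 2(a),

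$$\mathbb E\big|\mathbb E[\chi\zeta|x,U]\big|^2\le\kappa^{-1}\mathbb E\|\mathbb E[A|Z]\|_F^2\le cv^2I(H;Z).$$

Given $H$, the vector $x_0$ is $\mathcal{CN}(0,(1-\kappa\chi)\mathbf I)$. Thus $I(H;x_0,\chi)\le\log2$. Moreover,

$$I(H;U|x_0,\chi)\le I(O;U)=r+I(x;U)\le r+cM.$$

Finally, (14) gives

$$\mathbb E[(1-\chi)|\zeta|^2]\le2\,\mathbb E\big[(1-\chi)(\operatorname{tr}\Sigma^{-1}+M\|G^{-1}\|^2)\big]\le cv^2M.$$

This proves (17).

Set $\alpha=v\sqrt{1+r/M}$. If $\alpha>1$, the lemma holds with $B=0$ and $\Xi=F$, since $\operatorname{tr}F\le2b^2M$. Otherwise, let $d=\mathbb E[\zeta|x,U]$. Young's inequality gives $F\preceq F'+\Xi_1$, where

$$\Xi_1=\alpha F'+(1+\alpha^{-1})\mathbb Edd^*,\qquad\operatorname{tr}\Xi_1\le c\alpha M=cv\sqrt{M(M+r)}.$$

*Step 2: Entropy of the effective noise.* For $0<\epsilon\le1$, let $\xi_\epsilon$ be $\xi$ plus independent $\mathcal{CN}(0,\epsilon\mathbf I)$ noise. Given $H$, the vector $V=(x,\xi_\epsilon)$ is centered Gaussian with covariance

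$$\Gamma(\Sigma)=\begin{pmatrix}\mathbf I&\mathbf I-\Sigma G^{-1}\\ \mathbf I-G^{-1}\Sigma&(1+\epsilon)\mathbf I-G^{-1}\Sigma-\Sigma G^{-1}+G^{-1}\Sigma G^{-1}\end{pmatrix}.$$

This matrix is affine in $\Sigma$, and $\Gamma(G)=\operatorname{diag}(\mathbf I,J+\epsilon\mathbf I)$. Put $\hat\Sigma=\mathbb E[\Sigma|V]$. Lemma 3 with $u=0$ and $P=\Gamma(G)^{-1}$ gives

$$D_\epsilon:=\log\det\big(\pi e(J+\epsilon\mathbf I)\big)-h(\xi_\epsilon|x)\le2\big(\log\det\Gamma(G)-\mathbb E\log\det\Gamma(\hat\Sigma)\big). \tag{18}$$

We have $\Gamma(\Sigma)\succeq(\epsilon/c)\mathbf I$. To see this, fix vectors $p,q$ and put $\sigma^2=\mathbb E[|p^*x+q^*\xi|^2\,|H]$. The quadratic form of $\Gamma(\Sigma)$ at $(p,q)$ is $\sigma^2+\epsilon|q|^2$, and $|p|\le\sigma+c|q|$.

The eigenvalues $\theta_i$ of $\Gamma(G)^{-1/2}\Gamma(\hat\Sigma)\Gamma(G)^{-1/2}$ are thus at least $\epsilon/c$, and $\mathbb E\sum_i(\theta_i-1)=0$. For $\theta\ge\epsilon/c$,

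$$\theta-1-\log\theta\le c\log(e/\epsilon)(\theta-1)^2.$$

Suppose $J\succeq\lambda\mathbf I$, where $0\le\lambda\le1$. Then $\Gamma(G)\succeq\frac12(\lambda+\epsilon)\mathbf I$, so

$$\sum_i(\theta_i-1)^2\le c(\lambda+\epsilon)^{-2}\|\hat\Sigma-G\|_F^2.$$

Also $I(H;V)=I(H;\xi_\epsilon|x)\le\log\det(\mathbf I+J/\epsilon)\le cM\log(e/\epsilon)$. Lemma 2(a) now gives

$$D_\epsilon\le\frac{cv^2M\log^2(e/\epsilon)}{(\lambda+\epsilon)^2}. \tag{19}$$

*Step 3: The rate bound.* Put $B'=(J+\epsilon\mathbf I)^{-1/2}F'(J+\epsilon\mathbf I)^{-1/2}$. The mean conditional covariance of $\xi_\epsilon$ given $(x,U)$ is $J+\epsilon\mathbf I-F'$. Data processing and the Gaussian maximum entropy bound give

$$r\ge h(\xi_\epsilon|x)-h(\xi_\epsilon|x,U)\ge\phi(B')-D_\epsilon. \tag{20}$$

Lemma 4 provides $B_1$ with $\phi(B_1)\le r+D_\epsilon$ and $F'\preceq J^{1/2}B_1J^{1/2}+\epsilon\mathbf I$. Let $B=tB_1$, where $t\in[0,1]$ is the largest number with $\phi(tB_1)\le r$. Since $\phi(B_1)-\phi(tB_1)\ge(1-t)\operatorname{tr}B_1$, we have $\operatorname{tr}(B_1-B)\le D_\epsilon$. Set

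$$\Xi=\Xi_1+\epsilon\mathbf I+J^{1/2}(B_1-B)J^{1/2}.$$

Then $\operatorname{tr}\Xi\le\operatorname{tr}\Xi_1+\epsilon M+cD_\epsilon$. In (19), take $\epsilon=v^{2/3}$ in general, and $\epsilon=v$ when $\lambda>0$. This proves the lemma. ∎

## Appendix C: Proof of Theorem 1

*Achievability.* Compress-and-forward with joint decoding [2, Theorem 1], extended to continuous alphabets by the usual quantization, achieves all nonnegative rates satisfying

$$\sum_{k\in\mathcal T}R_k\le\sum_{l\in\mathcal S}\big(C_l-I(O_l;U_l|x)\big)+I(x_{\mathcal T};U_{\mathcal S^c}|x_{\mathcal T^c})$$

for all $\mathcal T,\mathcal S$. Here each $U_l$ is generated separately from $O_l$.

Let $J^\dagger$ be the pseudoinverse of $J$, and let $\Pi$ project onto the range of $J$. The relay forms

$$U=B^{1/2}\big((J^\dagger)^{1/2}G^{-1}m+n_0\big)+(\mathbf I-B)^{1/2}n_1,$$

where $n_0\sim\mathcal{CN}(0,\mathbf I-\Pi)$ and $n_1\sim\mathcal{CN}(0,\mathbf I)$ are independent.

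By (15), $U=B^{1/2}J^{1/2}x+z$, with $\mathbb E[z|x]=0$ and $\mathbb Ezz^*=\mathbf I$. The maximum entropy bound gives $I(O;U|x)\le\phi(B)$. The vectors $z_l$ are conditionally independent given $x$, and hence uncorrelated. Bounding $h(x_{\mathcal T}|x_{\mathcal T^c},U_{\mathcal S^c})$ through the linear MMSE error covariance gives the log-determinant in (5).

*Converse.* Averaged over the codebooks, $x^n$ is standard Gaussian. The indices $q_l$ are conditionally independent given $x^n$. Fano's inequality and the chain rule give

$$\begin{aligned}n\sum_{k\in\mathcal T}R_k&\le I(x_{\mathcal T}^n;q_1,\dots,q_L|x^n_{\mathcal T^c})+o(n)\\&\le I(x^n_{\mathcal T};q_{\mathcal S^c}|x^n_{\mathcal T^c})+\sum_{l\in\mathcal S}\big(nC_l-I(O_l^n;q_l|x^n)\big)+o(n).\end{aligned} \tag{21}$$

Let $U_{l,t}$ consist of $q_l$ and the inputs at all times other than $t$. Then $x_t\to O_{l,t}\to U_{l,t}$ is a Markov chain. Put $r_{l,t}=I(O_{l,t};U_{l,t}|x_t)$. The observations are independent over time given $x^n$, so

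$$\sum_tr_{l,t}\le I(O_l^n;q_l|x^n)\le nC_l. \tag{22}$$

Differentiating the Gaussian likelihood under the integral gives the Wirtinger derivative

$$\frac{\partial}{\partial\bar x_t}\log p(q_l|x^n)=\mathbb E[H_{l,t}^*w_{l,t}\,|\,x_t,U_{l,t}]=:s_{l,t}.$$

Let $F_{l,t}$ be its covariance. Given $x^n$, the vectors $s_{l,t}$ are centered and independent across $l$.

The score of $x^n_{\mathcal T}$ given $(x^n_{\mathcal T^c},q_{\mathcal S^c})$ has as its $t$-th block the $\mathcal T$-coordinates of $-x_t+\sum_{l\notin\mathcal S}s_{l,t}$. The corresponding diagonal block of the mean Fisher matrix $\mathcal F$ is therefore $\mathbf I+\sum_{l\notin\mathcal S}[F_{l,t}]_{\mathcal T}$.

The entropy–Fisher inequality $h\ge\log\det(\pi e\,\mathcal F^{-1})$ [23] also holds conditionally, by Jensen's inequality. Combining it with Fischer's determinant inequality yields

$$I(x^n_{\mathcal T};q_{\mathcal S^c}|x^n_{\mathcal T^c})\le\sum_t\log\det\Big(\mathbf I+\sum_{l\notin\mathcal S}[F_{l,t}]_{\mathcal T}\Big). \tag{23}$$

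Apply Lemma 1 to each $U_{l,t}$. Let $B_l$ and $\Xi_l$ be the time averages of the resulting matrices. Convexity of $\phi$, concavity of $\Delta$ and (22) give

$$\phi(B_l)\le\tfrac1nI(O_l^n;q_l|x^n)\le C_l,\qquad\operatorname{tr}\Xi_l\le c\Delta(C_l).$$

Insert these bounds and (23) into (21), using concavity of $\log\det$. Let $n\to\infty$ along a subsequence on which all $B_l$ and $\Xi_l$ converge. Lemma 5 completes the proof. ∎

## Appendix D: Proof of Theorem 2 and Corollary 1

As in [18], consider the Hermitian dilation

$$X=\begin{pmatrix}0&H\\H^*&0\end{pmatrix}=\bar X+\tilde X,\qquad\bar X=\mathbb EX.$$

Its free model is obtained by replacing the underlying independent real Gaussian variables by free semicircular elements. The matrix-valued Cauchy transform $\mathcal G$ of this model at $i\mathbf I$ is the unique solution with negative definite imaginary part of

$$\mathcal G=\big(i\mathbf I-\bar X-\mathbb E[\tilde X\mathcal G\tilde X]\big)^{-1};$$

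see [24, Theorem 2.1]. By [19, Theorem 2.8],

$$\|\mathbb E(i\mathbf I-X)^{-1}-\mathcal G\|\le\|\operatorname{Cov}(X)\|\,\|\mathbb E\tilde X^2\|,$$

where $\operatorname{Cov}(X)$ is the covariance matrix of the entries. The right side is at most $4b^2v^2$.

The lower diagonal block of $(i\mathbf I-X)^{-1}$ is $-i\Sigma$. Likewise, the diagonal blocks of $\mathcal G$ are $-i\tilde G^\circ$ and $-iG^\circ$, with $0\prec\tilde G^\circ,G^\circ\preceq\mathbf I$. Circular symmetry gives

$$\mathbb E[\tilde X\mathcal G\tilde X]=-i\operatorname{diag}\big(\tilde\eta(G^\circ),\eta(\tilde G^\circ)\big).$$

Block inversion now yields (8)–(9). Conversely, every positive definite solution of (8)–(9) produces a solution $\mathcal G$ with negative definite imaginary part. This proves uniqueness.

We have $\|G-G^\circ\|\le4b^2v^2$, and (8) gives $\|(G^\circ)^{-1}\|\le1+3b^2$. Thus $\|J-J^\circ\|\le cv^2$. By Lemmas 4 and 5, the two regions $\mathcal R$ are within Hausdorff distance $cLMv^2$. Theorem 2 follows from Theorem 1.

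For Corollary 1, regard a block as one use of the channels $\mathbf I_T\otimes H_l$. Then $b$ is unchanged, while $v,M,C_l,J_l$ become $v\sqrt T,\ TM,\ TC_l,\ \mathbf I_T\otimes J_l$.

The region (5) for this block channel is $T$ times the original region. One inclusion follows by using $\mathbf I_T\otimes B_l$. The other follows by averaging the $T$ diagonal blocks of each $B_l$, using Fischer's inequality and concavity. Dividing the gap by $T$ proves the corollary. ∎

## Appendix E: Proof of Theorem 3

Here $v^2=\rho/M$, and $b$ depends only on $\rho$ and $\beta_0$. We may assume that $M$ is large, since $\mathrm{IB}(C)$ and $R^\circ(C)$ both lie in $[0,cM]$.

Unitary invariance gives $G=g\mathbf I$. Theorem 2 gives $|g-g^\circ|\le c/M$, so $g$ is bounded away from $0$ and $1$. It suffices to prove (11) for

$$R(C)=-M\log\big(g+(1-g)e^{-C/M}\big),$$

since $|R(C)-R^\circ(C)|\le c$.

*Step 1: Achievability.* For $C>0$, let $U$ be $m$ plus independent Gaussian noise of variance $(1-g)/(e^{C/M}-1)$. Since $\mathbb Emm^*=(1-g)\mathbf I$, we have $I(O;U)\le C$. The linear MMSE of $x$ from $U$ is $g+(1-g)e^{-C/M}$ per coordinate. Hence $I(x;U)\ge R(C)$.

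*Step 2: An upper bound on $I(x;U)$.* Let $U$ be feasible in (4). Define $r$ and $F'$ as in Appendix B, so that $r+I(x;U)\le C$.

Apply Lemma 3 conditionally on $U$, with $V=x$, $u=m$ and $\Gamma=\Sigma$. Here $a=G(x-\mathbb E[\xi|x,U])$, so (15) gives $\mathbb Eaa^*=G(\mathbf I+F')G$. Take $P$ to be the inverse of this matrix and average over $U$. This yields

$$I(x;U)\le\log\det(\mathbf I+F')+2\big(\log\det G-\mathbb E\log\det\mathbb E[\Sigma|x,U]\big).$$

Since $I(H;x,U)=I(H;U|x)\le r$, Lemma 2(c) gives

$$I(x;U)\le\log\det(\mathbf I+F')+c(1+C/M). \tag{24}$$

*Step 3: $D_\epsilon\le c$ for $\epsilon=1/M$.* Use $V=(x,\xi_\epsilon)$ and $\hat\Sigma=\mathbb E[\Sigma|V]$ from Appendix B. A Schur complement gives

$$\det\Gamma(\hat\Sigma)=\det\big(g^{-2}\hat\Sigma(\mathbf I-\hat\Sigma)+\epsilon\mathbf I\big).$$

Put $\psi(t)=\log(t(1-t)+g^2/M)$. Then (18) becomes

$$D_\epsilon\le2\,\mathbb E\big[M\psi(g)-\operatorname{tr}\psi(\hat\Sigma)\big]. \tag{25}$$

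By unitary invariance, $\hat\Sigma$ commutes with every unitary matrix fixing $x$ and $\xi_\epsilon$. Hence $\hat\Sigma=\hat\Sigma_2\oplus t\mathbf I_{M-2}$, where $\hat\Sigma_2$ acts on their span.

First consider the scalar block. Since $\operatorname{Var}(\operatorname{tr}\Sigma)\le v^2M=\rho$ and $0\le\operatorname{tr}\hat\Sigma_2\le2$,

$$|\mathbb E(t-g)|\le c/M,\qquad\mathbb E(t-g)^2\le c/M^2.$$

For $t\in[0,1]$,

$$\psi(g)-\psi(t)\le-\psi'(g)(t-g)+c(\log M)(t-g)^2.$$

The scalar block therefore contributes at most $c$ to (25).

For the remaining block, let $\omega$ be the minimum of $p^*\Sigma(\mathbf I-\Sigma)p$ over unit vectors $p$ in the span of $x$ and $\xi_\epsilon$. Operator convexity of the square gives $\hat\Sigma-\hat\Sigma^2\succeq\mathbb E[\Sigma-\Sigma^2|V]$. By Jensen's inequality,

$$\mathbb E\operatorname{tr}\psi(\hat\Sigma_2)\ge2\,\mathbb E\log(\omega+g^2/M).$$

It remains to show that $\omega\ge1/c$ with probability at least $1-c/M$.

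Let $W=[x\ \ \xi_\epsilon]$, an $M\times2$ matrix. Then

$$\omega\ge\frac{\lambda_{\min}\big(W^*\Sigma(\mathbf I-\Sigma)W\big)}{\|W^*W\|}.$$

Condition on $H$, and use an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i$. The rows of $W$ are then independent Gaussian vectors. The covariance of row $i$ has norm at most $c$ and determinant at least $\sigma_i(1-\sigma_i)$. Consequently,

$$\mathbb E[W^*\Sigma(\mathbf I-\Sigma)W|H]\succeq c^{-1}\sum_i\sigma_i^2(1-\sigma_i)^2\,\mathbf I\succeq\frac{\chi\kappa^4\|H\|_F^4}{cM}\,\mathbf I.$$

Also $\|\mathbb E[W^*W|H]\|\le cM$, and the entries of both $2\times2$ matrices have conditional variances at most $cM$. With probability at least $1-c/M$, we have $\chi=1$ and $\|H\|_F^2\ge\rho N/2$. Chebyshev's inequality now gives the required bound on $\omega$. Thus $D_\epsilon\le c$.

*Step 4: Conclusion.* Put $j=1/g-1$ and $\theta=\operatorname{tr}B'/M$, where $B'=F'/(j+\epsilon)$. By (24), (20) and Jensen's inequality,

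$$I(x;U)\le M\log(1+j\theta)+c(1+C/M),\qquad r\ge-M\log(1-\theta)-c.$$

Choose $\theta_0\in[0,1)$ with $C=M\log\frac{1+j\theta_0}{1-\theta_0}$. Then $R(C)=M\log(1+j\theta_0)$.

If $\theta\le\theta_0$, the first inequality proves the converse. If $\theta>\theta_0$, the second gives

$$I(x;U)\le C-r\le C+M\log(1-\theta_0)+c=R(C)+c.\qquad∎$$

## Appendix F: Proof of Theorem 4

Define

$$\Psi_M(a)=\frac1M\sup\big\{-\mathbb E\log\det\mathbb E[\Sigma_\kappa|Z]:\ I(H;Z)\le aM^2\big\}.$$

This function is nondecreasing and takes values in $[0,\log(1/\kappa)]$. It is concave by time sharing.

*Step 1: Reduction to a description of the channel.* We show that

$$\mathrm{IB}\big(aM^2+M\log(1+M)\big)\ge M\Psi_M(a)-c, \tag{26}$$

$$\mathrm{IB}(aM^2)\le M\Psi_M(a+c/\sqrt M)+c\sqrt M. \tag{27}$$

For (26), generate $Z$ from $H$, and let $U=(Z,m+n_1/\sqrt M)$ with independent standard Gaussian $n_1$. Then $I(O;U)\le I(H;Z)+M\log(1+M)$. Moreover,

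$$h(x|U)\le\mathbb E\log\det\big(\pi e(\mathbb E[\Sigma|Z]+\mathbf I/M)\big)\le\mathbb E\log\det\big(\pi e\,\mathbb E[\Sigma_\kappa|Z]\big)+1/\kappa.$$

For (27), we use a pinning argument of the kind introduced in [25]. Let $U$ be feasible. Given $(O,U)$, let $x,x^{(1)},x^{(2)},\dots$ be independent $\mathcal{CN}(m,\Sigma)$ vectors. Put

$$Z_j=(U,x^{(1)},\dots,x^{(j)}),\qquad\alpha_j=\mathbb E\log\det\mathbb E[\Sigma|Z_j].$$

The sequence $\alpha_j$ is nonincreasing and lies in $[-cM,0]$. Thus $\alpha_j-\alpha_{j+1}\le c\sqrt M$ for some $j\le\sqrt M$.

Apply Lemma 3 to $x$ given $Z_j$, with $P=\mathbb E[\Sigma|Z_j]^{-1}$. The quadratic term in (16) is at most $\mathbb E[\tilde x^*P\tilde x|Z_j]=M$. By exchangeability of the samples,

$$h(x|U)\ge h(x|Z_j)\ge M\log(\pi e)+2\alpha_{j+1}-\alpha_j.$$

Hence $I(x;U)\le-\alpha_j+c\sqrt M$. Conditional independence given $O$ implies

$$I(H;Z_j)\le I(O;U)+jI(O;x)\le aM^2+cM^{3/2}.$$

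Lemma 2(b) now gives (27).

*Step 2: The conjugate function.* Let $\mathcal P=\{P:\mathbf I\preceq P\preceq\mathbf I/\kappa\}$, and put $f(P)=M+\log\det P-\operatorname{tr}(P\Sigma_\kappa)$. Then

$$-\log\det\mathbb E[\Sigma_\kappa|Z]=\max_{P\in\mathcal P}\mathbb E[f(P)|Z].$$

For $s>0$, set $\mathcal L_M(s)=\sup_{a\ge0}(s\Psi_M(a)-a)$. The Gibbs variational principle gives

$$M^2\mathcal L_M(s)=\sup\big\{sM\,\mathbb Ef(P)-I(H;P)\big\}=\sup_Q\mathbb E\log\int e^{sMf(P)}\,Q(dP).$$

The first supremum is over random $P\in\mathcal P$, and the second is over probability measures on $\mathcal P$. The last objective is concave in $Q$ and invariant under unitary conjugation. We may therefore take $Q$ invariant. With $Y(P)=\log\int e^{sMf(WPW^*)}dW$, it follows that

$$\sup_{P\in\mathcal P}\mathbb EY(P)\le M^2\mathcal L_M(s)\le\mathbb E\sup_{P\in\mathcal P}Y(P).$$

The quantity $Y(P)/M^2$ depends only on the spectral distributions of $P$ and $\Sigma_\kappa$. Comparing ordered eigenvalues shows that it is Lipschitz in each of them, in the $1$-Wasserstein distance, uniformly in $M$.

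Since $\mathbb E\|H\|^2\le2b^2$, the law $\mu$ is supported in $[\kappa,1]$. The spectral distribution of $\Sigma_\kappa$ thus converges to $\mu$ in probability. By (12) and compactness,

$$\mathcal L_M(s)\to\sup_\nu\Big\{s+s\int\log p\,d\nu(p)+\mathcal I_s(\mu,\nu)\Big\}.$$

*Step 3: Passing to the limit.* For $a>0$, concavity gives

$$\Psi_M(a)=\inf_{t>0}\big(at+t\mathcal L_M(1/t)\big).$$

The functions $t\mathcal L_M(1/t)$ are convex, nonincreasing and uniformly bounded. They therefore converge locally uniformly on $(0,\infty)$. Large $t$ is irrelevant to the infimum, and imposing $t\ge t_0$ changes it by at most $at_0$. Hence $\Psi_M(a)\to\Psi(a)$.

The limit is nondecreasing and concave, and so is continuous on $(0,\infty)$. Equations (26)–(27) prove the convergence claimed in the theorem.

*Step 4: The endpoints.* Theorem 3 gives $\Psi(0+)=-\log g^\circ$. The bound $\mathrm{IB}(C)\le I(x;O)$ gives $\Psi(\infty)\le-\int\log\sigma\,d\mu$.

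For the reverse inequality, let $Z$ be $H$ plus independent Gaussian noise of variance $\delta/M$ per entry. Then $I(H;Z)=NM\log(1+\rho/\delta)$. The Lipschitz property of $\Sigma_\kappa$ gives

$$\mathbb E\|\Sigma_\kappa-\mathbb E[\Sigma_\kappa|Z]\|_F^2\le\delta N.$$

By Taylor's formula, $\mathbb E\log\det\mathbb E[\Sigma_\kappa|Z]\le\mathbb E\log\det\Sigma_\kappa+c\delta M$. Let $M\to\infty$, and then $\delta\to0$.

Finally, $\int\sigma\,d\mu=g^\circ$ and $\mu$ is not a point mass. Strict Jensen's inequality separates the two endpoints. ∎
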